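\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\def\G{\mathbb{G}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sol}{\operatorname{Sol}}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill\mbox{$\Box$}\vskip 0.4cm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{The complexity of computing torsion points\\ from lacunary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We give an algorithm for the torsion points of a variety defined by $k$ integer polynomials with at most $N$ terms in $n$ variables. Its cost is linear in $n$ and quasilinear in the logarithm of the degree, and its dependence on $k$ and $N$ is optimal up to a factor $2^{O(kN)}$. The factor $N^{nkN}$ in a theorem of Leroux becomes $N^{(1+o(1))kN}$, which is best possible for every $n$. In terms of the size $S$ of the input, we show that the worst-case complexity is $S^{\Theta(\sqrt S)}$, and $\exp\Theta(\sqrt{S/\log S})$ for cyclotomic factors in one variable.
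\vskip 0.3cm
\noindent{\bf 2020 MS Classification:} Primary 11Y16, Secondary 11R18, 68W30.
\end{abstract}

\section{Introduction and statement of results}

Given non zero polynomials $F_1,\ldots,F_k\in\Z[X_1,\ldots,X_n]$, we ask how much time it takes to solve
$$
F_1=\cdots=F_k=0
$$
in roots of unity. M. Filaseta, A. Granville and A. Schinzel \cite{FGS08} for $n=1$, and L. Leroux \cite{Ler12} for all $n$, showed that this time is quasilinear in the logarithm of the degree. Here we study its dependence on the number of terms and of variables.

\bigskip

We first fix the notation. Let $V\subset\G_m^n=(\overline{\Q}^*)^n$ be the variety defined by the system and $V_{\rm tors}$ the set of its points whose coordinates are roots of unity. We write $\mu_m$ for the group of $m$th roots of unity. A {\it torsion coset} is the translate by a torsion point of an algebraic subgroup, which need not be connected. It is represented as
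$$
B(L,\omega)=\{x\in\G_m^n : x^{\lambda_1}=\omega_1,\ldots,x^{\lambda_r}=\omega_r\},
$$
where the rows $\lambda_l\in\Z^n$ of $L$ are linearly independent and the $\omega_l$ are roots of unity. By a theorem of M. Laurent \cite{Lau84}, the Zariski closure of $V_{\rm tors}$ is the union of a finite family of torsion cosets. We call such a family a {\it torsion cover} of $V$. Torsion points are dense in every torsion coset, so a finite family is a torsion cover if its members lie in $V$ and together contain $V_{\rm tors}$.

Each $F_j$ is given by the list of its non zero terms. We assume that it has at most $N\geq2$ terms, total degree at most $d\geq1$, and coefficients of at most $h\geq1$ bits. We set
$$
\ell:=\lceil\log_2(d+1)\rceil,\qquad S:=kN(h+n\ell),
$$
so that $S$ is the size of the input, measured as in \cite{Ler12}. Algorithms are deterministic, and their cost is counted in bit operations on a random access machine. All implied constants, and the positive constants $c$ and $C$, are absolute.

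Let $\tau(N)$ be the largest number of maximal torsion cosets in a hyperplane $\sum a_iX_i=0$ with at most $N$ non zero integer coefficients. Our main result is the following.

\begin{theorem}\label{main}
There is an algorithm which computes a torsion cover of $V$ in
$$
2^{O(kN)}\,\tau(N)^k\,\big(n\ell\log^2(2\ell)+h\big)
$$
bit operations. Conversely, for all $k$ and $N$ there is a system of degree $1$ in at most $kN$ variables all of whose torsion covers have at least $\tau(N)^k$ members.
\end{theorem}

The proof uses no estimate for $\tau(N)$. The next result makes the bound explicit and gives a lower bound for each value of $n$.

\begin{theorem}\label{count}
\begin{enumerate}
\item We have $(cN)^N\leq\tau(N)\leq(CN\log^2N)^N$.
\item For all $n$, $k$ and $N$ there is a system all of whose torsion covers have at least $(cN/\log N)^{kN}$ members.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} With the multiplication algorithm of \cite{HH21}, the main theorem of \cite{Ler12} gives the cost $O\big(N^{nkN}(\ell\log^2(2\ell)+h)\big)$. We obtain
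$$
N^{(1+o(1))kN}\big(n\ell\log^2(2\ell)+h\big)\qquad(N\to\infty),
$$
uniformly in the other parameters. For no $n$ can the constant $1$ in the exponent be lowered.

\bigskip

When there are few variables and many terms, a second algorithm is faster.

\begin{theorem}\label{few}
There is an algorithm which computes a torsion cover of $V$ by connected cosets in $(kNd)^{O(n)}h$ bit operations.
\end{theorem}

The two algorithms together determine the complexity in terms of $S$.

\begin{corollary}\label{size}
A torsion cover can be computed in $S^{O(\sqrt S)}$ bit operations. There are inputs of arbitrarily large size all of whose torsion covers have at least $S^{c\sqrt S}$ members.
\end{corollary}

For $n=1$, deciding whether $V_{\rm tors}$ is non empty is NP-hard by the work of D. Plaisted \cite{Pla84}, and Filaseta and Schinzel \cite{FS04} gave a subexponential test. Leroux describes $V_{\rm tors}$ as a union of zero sets $V(\Phi_m(X^e))$, where $\Phi_m$ is the $m$th cyclotomic polynomial. He conjectured that the number of pairs $(m,e)$ produced can be exponential in the size of the input. His supporting examples, found with D. Simon, have too large a degree to give a superpolynomial bound. We determine the true order of growth.

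\begin{theorem}\label{uni}
For $n=1$, there is an algorithm which writes $V_{\rm tors}$ as a union of sets $V(\Phi_m(X^e))$ in $\exp O(\sqrt{S/\log S})$ bit operations. There are single polynomials of arbitrarily large size for which at least $\exp(c\sqrt{S/\log S})$ such sets are needed.
\end{theorem}

So the output can be superpolynomial, but the conjecture is false if exponential means $2^{cS}$.

For $n\geq2$, two approaches were known; both are discussed in \cite{KKPR20}. The first uses Galois conjugation and elimination \cite{Rup93,BS02,AS12}. It is related to the bound $O_n(d^n)$ of C. Mart\'{\i}nez \cite{Mar19} for the number of components of $\overline{V_{\rm tors}}$. The second relies on vanishing sums of roots of unity, and is that of Leroux. His analysis gives covers with at most
$$
(N!)^k\exp\big(3(n+1)\sqrt{kN\log kN}\big)
$$
members. By Theorem \ref{count} this is close to the truth when $n$ is fixed. For $k=1$ and $n=N$, however, it is $\exp O(N^{3/2}\sqrt{\log N})$, like the bound for linear equations which follows from J. H. Conway and A. J. Jones \cite{CJ76}. For complex coefficients, see J.-H. Evertse \cite{Eve99}.

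We also follow the second approach. Splitting a vanishing sum along a prime is the method of H. B. Mann \cite{Man65} and of Conway and Jones, and it is used recursively in the classifications \cite{PR98,CDK20}. The point of Theorem \ref{main} is that this recursion can be confined to $2^{O(N)}$ subproblems, none of which generates more than $2^{O(N)}\tau(N)$ candidates. The upper bound in Theorem \ref{count} uses the theorem of J. Park and H. T. Pham \cite{PP24}. We have not been able to decide whether $\tau(N)\leq(CN)^N$; the optimality in Theorem \ref{main} holds in either case.

\bigskip

Section \ref{Sec2} treats one variable and contains the examples for Theorem \ref{count}(2). Section \ref{Sec3} treats hyperplanes and Section \ref{Sec4} general varieties. In Section \ref{Sec5} we estimate $\tau(N)$ and prove Corollary \ref{size}.

\section{Common cyclotomic factors in one variable}\label{Sec2}

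In this section $n=1$, and we set $T:=kN$.

\subsection{Preliminary results}

A relation $\sum_{i\in B}a_i\zeta_i=0$, with $B\neq\emptyset$, non zero integers $a_i$ and roots of unity $\zeta_i$, is {\it minimal} if no subsum over a non empty proper subset of $B$ vanishes. Every vanishing sum splits into minimal ones. The following theorem is used throughout the paper.

\begin{theorem}[\cite{Man65,CJ76}]\label{CJ}
In a minimal relation, the order $m$ of the group generated by the ratios $\zeta_i/\zeta_j$ is squarefree and satisfies $\sum_{p|m}(p-2)\leq|B|-2$. In particular its prime factors are at most $|B|$.
\end{theorem}

\begin{lemma}\label{Q}
The set $Q$ of squarefree $m$ with $\sum_{p|m}(p-2)\leq T$ has at most $\exp O(\sqrt{T/\log T})$ elements.
\end{lemma}
\begin{demo}
For $0<y<1$ we have $|Q|\leq e^{yT}\prod_p(1+e^{-y(p-2)})$. Chebyshev's bound for $\pi(x)$ gives
$$
\sum_pe^{-yp}=y\int_0^\infty\pi(x)e^{-yx}\,dx=O\Big(\frac1{y\log(1/y)}\Big).
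$$
Take $y=(T\log T)^{-1/2}$.
\end{demo}

Let $A$ be the set of all exponents of $F_1,\ldots,F_k$. Let $E$ be the set of gcds of non empty families of positive differences of elements of $A$.

\begin{lemma}\label{E}
We have $|E|\leq\exp O(\sqrt{S/\log S})$.
\end{lemma}
\begin{demo}
There are at most $T^2$ positive differences. We fix one, $\Delta=\prod p^{v_p}<2^\ell$, and count the $e\in E$ dividing it.

Such an $e$ is the gcd of all the differences which it divides, so it is determined by the partition of $A$ into classes modulo $e$. This partition is the common refinement of the partitions modulo the prime powers exactly dividing $e$. A chain of strict refinements has fewer than $T$ steps. Hence the same partition arises from a divisor of $\Delta$ with at most $T$ distinct prime factors.

For $0<y\leq1$, there are at most $y^{-T}\prod_p(1+yv_p)$ such divisors. The primes $p\leq S^{1/4}$ contribute at most $(1+S)^{S^{1/4}}$ to the product. For the others, $\sum v_p\leq s:=4\ell/\log_2S$. With $y=\min(1,T/s)$, and using $1+\log x\leq2\sqrt x$ and $T\ell\leq S$, we find
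$$
T\log(1/y)+ys\leq2\sqrt{sT}\leq4\sqrt{S/\log_2S}.
$$
The lemma follows.
\end{demo}

\subsection{Proof of the upper bound in Theorem \ref{uni}}

Let $\zeta\in V_{\rm tors}$. As in \cite{FGS08,Ler12}, split each sum $F_j(\zeta)$ into minimal blocks. For a block $B$, let $e_B$ be the gcd of the differences of its exponents, and let $e\in E$ be the gcd of all the $e_B$. The order $m$ of $\zeta^e$ divides the lcm of the orders of the $\zeta^{e_B}$, so $m\in Q$ by Theorem \ref{CJ}. Each block is a polynomial $X^bG(X^e)$ with $G(\zeta^e)=0$. Thus $\Phi_m(X^e)$, which vanishes at $\zeta$, divides every $F_j$. This proves that the following algorithm is correct.

\vskip 0.4cm
\noindent{\large\bf Algorithm 1}
\vskip 0.2cm
\noindent{\bf Input:} $F_1,\ldots,F_k\in\Z[X]$.\\
{\bf Output:} Pairs $(m,e)$ such that $V_{\rm tors}=\bigcup V(\Phi_m(X^e))$.
\begin{enumerate}
\item List $Q$, adjoining prime factors in increasing order.
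\item List $E$: start from the positive differences and adjoin gcds of pairs until nothing new appears.
\item Output the $(m,e)\in Q\times E$ such that $\Phi_m(X^e)$ divides every $F_j$.
\end{enumerate}

Steps 1 and 2 take time polynomial in $|Q|$, $|E|$ and $S$. For step 3, write $F_j=\sum_{0\leq r<e}X^rG_r(X^e)$, where at most $N$ of the $G_r$ are non zero. Then $\Phi_m(X^e)$ divides $F_j$ if and only if $\Phi_m$ divides every $G_r$. By \cite{CTV10}, this is decided in time polynomial in $\log m=O(T)$ and in the lacunary size of $G_r$. Lemmas \ref{Q} and \ref{E} give the announced cost.\hfill$\Box$

\medskip

The pairs returned by Leroux's univariate algorithm lie in $Q\times E$, so the same upper bound applies to their number.

\subsection{Families of polynomials needing many cosets}\label{examples}

Like Plaisted and Leroux--Simon, we choose the exponents by the Chinese remainder theorem. Leroux and Simon use one prime for each partition of the terms. We use one for each block, which keeps the degree small.

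\begin{proposition}\label{lower}
Let $a_1,\ldots,a_N$ be non zero integers. Let $\mathcal B$ be a family of subsets $B$ of $\{1,\ldots,N\}$, each minimal among the non empty sets with $\sum_{i\in B}a_i=0$. Suppose that $\{1,\ldots,N\}$ has $R$ partitions into members of $\mathcal B$. Let $D$ be a product of $k|\mathcal B|$ distinct primes larger than $N$.

Then there are $F_1,\ldots,F_k\in\Z[X]$, with coefficients $a_1,\ldots,a_N$ and degree less than $ND$, such that $V_{\rm tors}$ is not a union of fewer than $R^k$ sets $V(\Phi_m(X^e))$.
\end{proposition}
\begin{demo}
Denote the primes by $p_{j,B}$, for $1\leq j\leq k$ and $B\in\mathcal B$, and let $\omega_{j,B}$ be a root of unity of order $p_{j,B}$. Choose $\alpha_{j,i}\in[(i-1)D,iD)$ congruent to $1$ modulo $p_{j,B}$ for every $B\ni i$, and to $0$ modulo the other primes dividing $D$. Set $F_j=\sum_ia_iX^{\alpha_{j,i}}$.

For a $k$-tuple $\pi=(\pi_1,\ldots,\pi_k)$ of partitions into members of $\mathcal B$, set
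$$
\zeta_\pi=\prod_{j}\prod_{B\in\pi_j}\omega_{j,B}.
$$
If $i\in B\in\pi_j$, then $\zeta_\pi^{\alpha_{j,i}}=\omega_{j,B}$. Hence $\zeta_\pi\in V$.

Suppose that a set $V(\Phi_m(X^e))\subset V$ contains $\zeta_\pi$ and $\zeta_{\pi'}$ with $\pi\neq\pi'$. Pick $j$ and $B'\in\pi_j'\setminus\pi_j$, and let $p=p_{j,B'}$. From $m=\ord(\zeta_\pi^e)$ we get $p\nmid m$, and then $m=\ord(\zeta_{\pi'}^e)$ gives $p\mid e$. So $\xi=\zeta_\pi\omega_{j,B'}$ belongs to the same set, and $F_j(\xi)=0$.

The prime factors of $\ord(\xi)$ exceed $N$. By Theorem \ref{CJ}, the map $i\mapsto\xi^{\alpha_{j,i}}$ is constant on each minimal subsum of $F_j(\xi)$. Therefore the $a_i$ add up to zero on each fibre of this map. If $B\in\pi_j$ meets $B'$, then $B\cap B'$ is a fibre. The minimality of $B$ and $B'$ forces $B=B'$, a contradiction.
\end{demo}

The bound $R^k$ also holds for torsion covers when these polynomials are viewed in $n$ variables. Indeed, a torsion coset in the variety projects on the first coordinate onto a set $\{x^e=\omega\}$ of common roots. The union of its Galois conjugates is a set $V(\Phi_m(X^e))$ of common roots.

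\begin{example}\rm
Let $k=1$ and $N=4r$. Take $r$ groups of coefficients $(1,1,-1,-1)$, and let $\mathcal B$ consist of the pairs of opposite coefficients inside a group. Then $|\mathcal B|=N$ and $R=2^{N/4}$. With the first $N$ primes larger than $N$, we get $\ell=O(N\log N)$ and $S=O(N^2\log N)$. Hence $\sqrt{S/\log S}=O(N)$, which completes the proof of Theorem \ref{uni}.
\end{example}

\begin{example}\rm
For $N$ large, let $b=\lceil\log N\rceil$ and $r=\lfloor N/b\rfloor$. We use $rb\leq N$ coefficients, of which $r$ equal $1-b$ and the others equal $1$. Let $\mathcal B$ consist of all sets with one coefficient $1-b$ and $b-1$ coefficients $1$. Since $r(b-1)\geq N-b-N/b$,
$$
R=\frac{(r(b-1))!}{((b-1)!)^r}\geq\Big(\frac r3\Big)^{r(b-1)}\geq\Big(\frac r3\Big)^{N}N^{-b-N/b}\geq\Big(\frac{cN}{\log N}\Big)^N.
$$
This proves Theorem \ref{count}(2); bounded values of $N$ are covered by decreasing $c$.
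\end{example}

\section{Torsion cosets of a hyperplane}\label{Sec3}

\subsection{Preliminary results}

Let $m=pm'$ with $p$ prime and $p\nmid m'$, and fix $\theta$ of order $p$. Every $x\in\mu_m$ is uniquely $\theta^ux'$ with $0\leq u<p$ and $x'\in\mu_{m'}$. We call $u$ the {\it class} of $x$. As $\Phi_p$ is irreducible over $\Q(\mu_{m'})$, elements $s_u$ of this field satisfy
\begin{equation}\label{slice}
\sum_{u=0}^{p-1}\theta^us_u=0\iff s_0=s_1=\cdots=s_{p-1}.
\end{equation}

Let $a=(a_i)_{i\in I}$ be a family of non zero integers. A {\it pattern} $P$ of $a$ is a partition of $I$ together with, for each block $B$, a minimal relation $\sum_{i\in B}a_i\eta_i=0$ normalized by $\eta_{\min B}=1$. It defines an irreducible torsion coset
$$
Z_P=\{x\in\G_m^I: x_i=\eta_ix_{\min B}\ \text{ for every block $B$ and every } i\in B\}
$$
in the hyperplane $\sum a_iX_i=0$. Every torsion point of the hyperplane lies in some $Z_P$. By Theorem \ref{CJ}, there are finitely many patterns. The empty family has one.

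\begin{lemma}\label{maximal}
Let $V$ be defined by $k$ linear forms in disjoint sets of variables, every variable occurring. The maximal torsion cosets of $V$ are the products $Z_{P_1}\times\cdots\times Z_{P_k}$, where $P_j$ is a pattern of the $j$th form. These products are distinct, and each belongs to every torsion cover of $V$.
\end{lemma}
\begin{demo}
Let $\eta H\subset V$ be a torsion coset. Group the indices of each form according to the restriction of the character $X_i$ to $H$. By linear independence of characters, $\sum a_i\eta_i$ vanishes on each group. Splitting these sums into minimal ones gives patterns with $\eta H\subset Z_{P_1}\times\cdots\times Z_{P_k}$.

Suppose that $Z_P\subset Z_{P'}$. If $i$ and $i'$ lie in one block of $P'$, then $X_i/X_{i'}$ is constant on $Z_P$, so they lie in one block of $P$. Each block of $P'$ thus gives a vanishing subsum of a relation of $P$. By minimality the blocks agree, and then $P=P'$.

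Finally, each product is irreducible and lies in $\overline{V_{\rm tors}}$. It is therefore contained in a member of any torsion cover, and equals that member by maximality.
\end{demo}

This proves the second assertion of Theorem \ref{main}: take $k$ copies, in disjoint variables, of a form attaining $\tau(N)$.

\subsection{Listing the patterns}

Fix non zero integers $a_1,\ldots,a_N$ of at most $h$ bits. Let $\tau(a)\geq1$ be the largest number of patterns of a subfamily. By Lemma \ref{maximal}, $\tau(a)\leq\tau(N)$.

\begin{theorem}\label{patterns}
The patterns of $(a_1,\ldots,a_N)$ can be listed in $2^{O(N)}\tau(a)h$ bit operations.
\end{theorem}

For a prime $p$, let $m_p$ be the product of the primes up to $p$, and recall that $m_p\leq4^p$. A {\it problem} is a quadruple $\Pi=(p,I,J,\xi)$, where $p\leq N$ is prime, $I$ and $J$ are disjoint subsets of $\{1,\ldots,N\}$, and $\xi\in\mu_{m_p}^J$. We write $\Sol(\Pi)$ for the set of $\zeta\in\mu_{m_p}^I$ such that
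\begin{equation}\label{problem}
\sum_{i\in I}a_i\zeta_i+\sum_{j\in J}a_j\xi_j=0
\end{equation}
and such that no subsum over a non empty subset of $I$ vanishes.

Let $w(x)$ be the largest odd prime dividing $\ord(x)$, or $0$ if there is none. We call $\Pi$ {\it admissible} if
$$
|I|+\sum_{j\in J}w(\xi_j)\leq N.
$$

\begin{lemma}\label{states}
There are $2^{O(N)}$ admissible problems, and they can be listed in $2^{O(N)}$ bit operations.
\end{lemma}
\begin{demo}
There are at most $N3^N$ triples $(p,I,J)$. Summing over odd primes $q$,
$$
\sum_{x\in\mu_{m_p}}8^{-w(x)}\leq2+\sum_{q}4^q8^{-q}\leq3.
$$
So at most $8^N3^N$ families $\xi$ satisfy $\sum w(\xi_j)\leq N$. We list them one coordinate at a time. A partial family which respects the inequality can always be completed with $1$'s.
\end{demo}

Let $\Pi$ be admissible with $p\geq3$, and let $p'$ be the preceding prime. We use classes for $m_p=pm_{p'}$. Let $J_u$ be the set of $j\in J$ for which $\xi_j$ has class $u$.

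A {\it guess} for $\Pi$ is a triple $(v,K,\gamma)$, where $v$ is a class, $K\subset I$ satisfies $p|K|\leq|I|$, and $\gamma\in\mu_{m_{p'}}^K$ is such that no non empty subsum of $\sum_Ka_i\gamma_i$ vanishes. Since $m_{p'}^{|K|}\leq4^N$, there are at most $N8^N$ guesses.

Fix a guess. For $u\neq v$ and $I'\subset I\setminus K$, consider the equation
\begin{equation}\label{child}
\sum_{i\in I'}a_i\zeta_i'+\sum_{j\in J_u}a_j\xi_j'+\sum_{j\in J_v}a_j(-\xi_j')+\sum_{i\in K}a_i(-\gamma_i)=0
\end{equation}
in the unknowns $\zeta_i'$. Its four index sets are disjoint and $-1\in\mu_{m_{p'}}$. It is therefore the equation of a problem with prime $p'$, which we denote by $\Pi(u,I')$.

A {\it candidate} for the guess is built as follows. Choose a decomposition $I\setminus K=\bigsqcup_{u\neq v}I_u$, empty parts being allowed, such that every $\Pi(u,I_u)$ is admissible. For each $u\neq v$ choose $(\zeta_i')_{i\in I_u}\in\Sol(\Pi(u,I_u))$. Put $I_v=K$ and $\zeta_i'=\gamma_i$ on $K$. The candidate is the family $\zeta$ with $\zeta_i=\theta^u\zeta_i'$ for $i\in I_u$. Different choices give different candidates. By (\ref{slice}) and (\ref{child}), every candidate satisfies (\ref{problem}).

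\begin{lemma}\label{candidates}
\begin{enumerate}
\item Every element of $\Sol(\Pi)$ is a candidate for some guess.
\item A guess has at most $4^N\tau(a)$ candidates.
\end{enumerate}
\end{lemma}
\begin{demo}
(1) Let $\zeta\in\Sol(\Pi)$, and let $I_u$ be the set of $i$ for which $\zeta_i$ has class $u$. Choose $v$ with $|I_v|$ smallest, and set $K=I_v$ and $\gamma=(\zeta_i')_{i\in K}$. This is a guess. By (\ref{slice}), $(\zeta_i')_{i\in I_u}$ belongs to $\Sol(\Pi(u,I_u))$ for each $u\neq v$.

It remains to check admissibility. The $p-1$ classes other than $u$ each contain at least $|K|$ indices, so $|I_u|+(p-1)|K|\leq|I|$. Also $w(-\gamma_i)\leq p-1$ and $w(\pm\xi_j')\leq w(\xi_j)$. Hence the quantity to be bounded for $\Pi(u,I_u)$ is at most
$$
|I_u|+(p-1)|K|+\sum_{j\in J}w(\xi_j)\leq N.
$$

(2) If $\zeta$ is a candidate, then $(\zeta,\xi)\in Z_P$ for a pattern $P$ of $(a_i)_{i\in I\cup J}$. There are at most $\tau(a)$ such patterns, and we fix one. On a block which meets $J$, the values $\zeta_i$ are determined by $P$ and $\xi$.

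Let $B\subset I$ be any other block. By (\ref{slice}), the $p$ sums $\sum_{i\in B\cap I_u}a_i\zeta_i'$ are equal. By the construction of a candidate, such a sum is non zero whenever $B\cap I_u\neq\emptyset$. So $B$ meets every $I_u$, and $|B|\geq p$. There are thus at most $N/p$ such blocks. On each of them, $\zeta$ is determined by $\zeta_{\min B}\in\mu_{m_p}$. This leaves at most $m_p^{N/p}\leq4^N$ possibilities.
\end{demo}

Let $p^*$ be the largest prime not exceeding $N$. For a non empty $B\subset\{1,\ldots,N\}$, the problem
$$
\Pi_B=(p^*,\,B\setminus\{\min B\},\,\{\min B\},\,1)
$$
is admissible. If a relation on $B$ has a vanishing proper subsum, then this subsum or its complement avoids $\min B$. By Theorem \ref{CJ}, $\Sol(\Pi_B)$ is therefore the set of normalized minimal relations on $B$. Together with Lemma \ref{candidates}(1), this proves that the next algorithm is correct.

\vskip 0.4cm
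\noindent{\large\bf Algorithm 2}
\vskip 0.2cm
\noindent{\bf Input:} Non zero integers $a_1,\ldots,a_N$.\\
{\bf Output:} Their patterns.
\begin{enumerate}
\item For each admissible $\Pi$ with $p=2$, find $\Sol(\Pi)$ by trying all signs.
\item For each admissible $\Pi$ with $p\geq3$, by increasing $p$:
\begin{enumerate}
\item list the candidates of all guesses;
\item discard those with a vanishing subsum over a non empty subset of $I$, remove repetitions, and store the result as $\Sol(\Pi)$.
\end{enumerate}
\item Output every partition of $\{1,\ldots,N\}$ with every choice of an element of $\Sol(\Pi_B)$ for each block $B$.
\end{enumerate}

We now bound the cost. In step 2(a) we must avoid trying all decompositions. Fix a guess, and call $(u,I')$ {\it usable} if $\Pi(u,I')$ is admissible and has a solution. For every $u$ and every $I''\subset I\setminus K$, decide whether $I''$ can be distributed into usable parts among the classes $\geq u$ other than $v$. By descending induction on $u$, this takes $2^{O(N)}$ operations. With this table, a depth-first search lists the candidates without meeting a dead end, at a cost of $2^{O(N)}$ each. Step 3 is done in the same way, after marking the sets which split into blocks $B$ with $\Sol(\Pi_B)\neq\emptyset$.

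All roots of unity lie in $\mu_m$ with $m=m_{p^*}\leq4^N$, and are stored as exponents modulo $m$. A subsum is tested by dividing a polynomial of degree less than $m$ by $\Phi_m$, in $2^{O(N)}h$ bit operations. Repetitions are removed by sorting.

There are $2^{O(N)}$ admissible problems and $2^{O(N)}$ guesses for each. Lemma \ref{candidates}(2) now gives Theorem \ref{patterns}.\hfill$\Box$

\section{Torsion cosets of a variety}\label{Sec4}

\subsection{Preliminary results}

\begin{lemma}\label{binomial}
Consider at most $T$ equations $x^{\lambda_l}=\omega_l$ in $\G_m^n$, where the entries of the $\lambda_l$ have at most $\ell$ bits and the $\omega_l$ lie in $\mu_m$, with $m\leq4^T$. In $2^{O(T)}n\ell\log^2(2\ell)$ bit operations, one can either write the set of solutions as $B(L,\omega)$ or find that it is empty.
\end{lemma}
\begin{demo}
Let $j$ be the first coordinate in which some $\lambda_l$ is non zero. Compute $g=\gcd_l(\lambda_{l,j})=\sum_lc_l\lambda_{l,j}$. Set aside the equation $x^{\sum c_l\lambda_l}=\prod\omega_l^{c_l}$, and divide the $l$th equation by its $(\lambda_{l,j}/g)$th power. The resulting system is equivalent to the old one. The remaining exponents vanish in coordinate $j$, so their rank has dropped.

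After at most $T$ such rounds, the remaining equations read $1=\omega$. If one of them is false, there is no solution. Otherwise the equations set aside, whose exponents are in echelon form, give $B(L,\omega)$.

Suppose that the entries have $s$ bits at the start of a round, and choose $l_0$ with $\lambda_{l_0,j}\neq0$. Reducing the other $c_l$ modulo $\lambda_{l_0,j}$ and adjusting $c_{l_0}$, we may assume that $|c_l|\leq T2^s$ for all $l$. The new entries then have at most $3s+O(\log(2T))$ bits. So all integers have $2^{O(T)}\ell$ bits. We perform $T^{O(1)}n$ arithmetic operations and extended gcds, and each costs $O(s\log^2(2s))$ on integers of $s$ bits \cite{GG03,HH21}.
\end{demo}

The next lemma shows that the terms of a minimal relation are linked by ratios whose order is only polynomial in $N$. Here $\varphi$ is Euler's function.

\begin{lemma}\label{cut}
Let $m$ be squarefree, let $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$ be finite families in $\mu_m$, and let $a_i,b_j\in\Q$. If $\sum a_ix_i=\sum b_jy_j\neq0$, then
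$$
\sum_{i\in I}\sum_{j\in J}\frac1{\varphi(\ord(x_i/y_j))}\geq1.
$$
\end{lemma}
\begin{demo}
We use induction on the number of prime factors of $m$. The case $m=1$ holds because $I$ and $J$ are non empty. Let $m=pm'$, split $I$ and $J$ into classes $I_u$ and $J_u$, and set
$$
s_u=\sum_{i\in I_u}a_ix_i',\qquad t_u=\sum_{j\in J_u}b_jy_j',\qquad W_{uv}=\sum_{i\in I_u}\sum_{j\in J_v}\frac1{\varphi(\ord(x_i'/y_j'))}.
$$
By (\ref{slice}), $s_u-t_u$ does not depend on $u$, and the $s_u$ are not all equal. So at least $p-1$ unordered pairs $\{u,v\}$ satisfy $s_u-s_v=t_u-t_v\neq0$. For each of them, the induction hypothesis gives $W_{uu}+W_{vv}+W_{uv}+W_{vu}\geq1$. Averaging over these pairs yields
$$
\sum_uW_{uu}+\frac1{p-1}\sum_{u\neq v}W_{uv}\geq1.
$$
The left-hand side is the sum in the statement.
\end{demo}

\begin{corollary}\label{tree}
Let $\sum_{i\in B}a_i\zeta_i=0$ be a minimal relation with $|B|\leq N$. The graph on $B$ which joins $i$ and $j$ when $\ord(\zeta_i/\zeta_j)\leq N^4$ is connected.
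\end{corollary}
\begin{demo}
After division by one of them, the $\zeta_i$ lie in $\mu_m$ with $m$ squarefree. Let $B=I\sqcup J$ with $I,J\neq\emptyset$. Then $\sum_Ia_i\zeta_i=-\sum_Ja_j\zeta_j\neq0$. By Lemma \ref{cut}, there are $i\in I$ and $j\in J$ such that $q=\ord(\zeta_i/\zeta_j)$ satisfies $\varphi(q)\leq|I||J|\leq N^2/4$. Hence $q\leq2\varphi(q)^2\leq N^4$.
\end{demo}

\subsection{Proof of Theorem \ref{main}}

Only the first assertion remains. If some $F_j$ is a monomial, $V$ is empty. Otherwise write $F_j=\sum_ia_{j,i}X^{\alpha_{j,i}}$, and apply Algorithm 2 to each family $a^{(j)}=(a_{j,i})_i$. For each $k$-tuple of patterns $(P_1,\ldots,P_k)$, the conditions
$$
(x^{\alpha_{j,i}})_i\in Z_{P_j}\qquad(1\leq j\leq k)
$$
form a system as in Lemma \ref{binomial}, with $T=kN$. We output its set of solutions when it is not empty. These cosets lie in $V$, and every point of $V_{\rm tors}$ belongs to one of them. The total cost is
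$$
2^{O(kN)}\,\tau(a^{(1)})\cdots\tau(a^{(k)})\,\big(n\ell\log^2(2\ell)+h\big),
$$
and $\tau(a^{(j)})\leq\tau(N)$.\hfill$\Box$

\medskip

\noindent{\bf Remark:} This last bound adapts to the coefficients. By Lemma \ref{maximal}, some system whose coefficients are subfamilies of the given $a^{(j)}$ needs $\tau(a^{(1)})\cdots\tau(a^{(k)})$ cosets. We do not claim optimality for each individual choice of exponents.

\subsection{Proof of Theorem \ref{few}}

Call an equation $x^\lambda=\omega$ {\it short} if $\lambda$ is the difference of two exponents of one $F_j$ and $\omega$ is a root of unity of order at most $N^4$. There are at most $kN^{10}$ short equations.

Let $\zeta\in V_{\rm tors}$, and split each $F_j(\zeta)$ into minimal blocks. Let $Z$ be the torsion coset defined by all the short equations satisfied by $\zeta$. By Corollary \ref{tree}, the ratio of any two monomials of a block is constant on $Z$. Hence $Z\subset V$.

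Among these equations, keep a maximal subfamily with linearly independent exponents. It defines a coset $Z'\supset Z$ of the same dimension as $Z$. The connected components of $Z$ and $Z'$ through $\zeta$ therefore coincide, and lie in $V$. This proves that the following algorithm is correct.

\vskip 0.4cm
\noindent{\large\bf Algorithm 3}
\vskip 0.2cm
\noindent{\bf Input:} $F_1,\ldots,F_k\in\Z[X_1,\ldots,X_n]$.\\
{\bf Output:} A torsion cover of $V$ by connected cosets.
\begin{enumerate}
\item List the systems of $r\leq n$ short equations with independent exponents.
\item For each of them, compute the connected components of its set of solutions, and output those on which every $F_j$ vanishes.
\end{enumerate}

There are $(kN)^{O(n)}$ systems. For each, we compute the Smith normal form of the matrix of exponents, with its transformation matrices, in polynomial time \cite{KB79}. In suitable monomial coordinates $y_1,\ldots,y_n$, the system then reads $y_l^{e_l}=\omega_l'$ for $l\leq r$, where the $\omega_l'$ lie in the group generated by the original right-hand sides.

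The product $e_1\cdots e_r$ divides every minor of size $r$, so it is at most $(2d)^n$ by Hadamard's inequality. The $e_1\cdots e_r$ components have the form $\{y_1=\eta_1,\ldots,y_r=\eta_r\}$, where all the $\eta_l$ lie in one group $\mu_q$ with $q\leq(2dN^4)^n$. To test a component, we substitute these values in $F_j$, collect the monomials in $y_{r+1},\ldots,y_n$, and reduce their coefficients modulo $\Phi_q$. The total cost is $(kNd)^{O(n)}h$.\hfill$\Box$

\section{Bounds for the number of torsion cosets}\label{Sec5}

We prove Theorem \ref{count}(1), starting with the lower bound. By Bertrand's postulate, the greedy choice gives primes $p_1>\cdots>p_r$ whose sum $N'$ is $N$ or $N-1$. For the form $X_1+\cdots+X_{N'}$, split the indices into blocks of sizes $p_j$ and map the $j$th block bijectively onto $\mu_{p_j}$. After normalization this gives
$$
\frac{N'!}{\prod p_j!}\prod(p_j-1)!=\frac{N'!}{\prod p_j}\geq\frac{(N-1)!}{2^N}
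$$
patterns. Hence $\tau(N)\geq(cN)^N$.

For the upper bound, we use the former Kahn--Kalai conjecture in the following form.

\begin{theorem}[Park--Pham \cite{PP24}]\label{PP}
There is an absolute constant $C_0\geq2$ with the following property. Let $\Omega$ be a finite set, $b\geq2$, and $\mathcal U$ a family of non empty subsets of $\Omega$ of size at most $b$. Let $Y\subset\Omega$ contain each element independently with probability $\varepsilon$, and suppose that $Y$ contains a member of $\mathcal U$ with probability at most $1/2$. Then there is a family $\mathcal G$ of subsets of $\Omega$ such that every member of $\mathcal U$ contains a member of $\mathcal G$, and
$$
\sum_{G\in\mathcal G}q^{|G|}\leq\frac12,\qquad\text{where } q=\frac{\varepsilon}{C_0\log b}.
$$
\end{theorem}

\begin{lemma}\label{minimal}
For $b\geq2$ and non zero integers $a_1,\ldots,a_b$, there are at most $(C_1b\log^2b)^b$ minimal relations $\sum a_i\eta_i=0$ with $\eta_1=1$, where $C_1$ is absolute.
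\end{lemma}
\begin{demo}
Let $m$ be the product of the primes up to $b$. Take $\Omega=\{1,\ldots,b\}\times\mu_m$ and $\varepsilon=\varphi(m)/(2bm)$, so that $Y$ has expected size $\varphi(m)/2$. For $U\subset\Omega$, set $\sigma(U)=\sum_{(i,x)\in U}a_ix$. For non zero $\beta\in\Q(\mu_m)$, let $\mathcal U_\beta$ be the family of sets $U$ with $|U|\leq b$ and $\sigma(U)=\beta$. Let $\rho(\beta)$ be the probability that $Y$ contains one of them.

Let $\omega$ generate $\mu_m$. The law of $Y$ is invariant under multiplication by $\omega$, so $\rho(\omega^r\beta)=\rho(\beta)$. The numbers $\omega^r\beta$ with $0\leq r<\varphi(m)$ are linearly independent over $\Q$. So at most $|Y|$ of them lie in the span of the $a_ix$ with $(i,x)\in Y$. Taking expectations gives $\rho(\beta)\leq1/2$. Theorem \ref{PP} thus provides a family $\mathcal G_\beta$ for every $\beta\neq0$, with the same $q<1$.

For $I\subset\{1,\ldots,b\}$ and $\beta\in\Q(\mu_m)$, let $\nu(I,\beta)$ count the $\zeta\in\mu_m^I$ with $\sum_Ia_i\zeta_i=\beta$ and no vanishing non empty subsum. We show by induction on $|I|$ that $\nu(I,\beta)\leq q^{-|I|}$. If $I=\emptyset$ or $\beta=0$, then $\nu(I,\beta)\leq1$. Otherwise the graph of $\zeta$ belongs to $\mathcal U_\beta$ and contains some $G\in\mathcal G_\beta$. This $G$ is non empty, because $q^{|G|}\leq1/2$. It determines $\zeta$ on a set $I_G$ of $|G|$ indices, and the rest of $\zeta$ is counted by $\nu(I\setminus I_G,\beta-\sigma(G))$. Therefore
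$$
\nu(I,\beta)\leq\sum_{G\in\mathcal G_\beta}q^{|G|-|I|}\leq q^{-|I|}.
$$
By Theorem \ref{CJ}, the number in the lemma is $\nu(\{2,\ldots,b\},-a_1)\leq q^{-b}$. Mertens' estimate $m/\varphi(m)=O(\log b)$ gives $1/q=O(b\log^2b)$.
\end{demo}

A block of size $b\leq N$ thus carries at most $b!\,(C_2\log^2N)^b$ normalized minimal relations, with $C_2\geq3$ absolute. Consider a family of $N'\leq N$ coefficients. There are at most $2^{N'}$ ordered lists of block sizes $(b_1,\ldots,b_s)$, and each corresponds to $N'!/\prod b_j!$ ordered partitions. The number of patterns is therefore at most $2^{N'}N'!\,(C_2\log^2N)^{N'}$. Hence $\tau(N)\leq(CN\log^2N)^N$, which completes the proof of Theorem \ref{count}.\hfill$\Box$

\bigskip

We finally prove Corollary \ref{size}. If $kN\leq\sqrt S$, the algorithm of Theorem \ref{main} costs $S^{O(\sqrt S)}$ by Theorem \ref{count}. If $kN>\sqrt S$, then $n\ell\leq\sqrt S$, and
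$$
n\log(kNd)\leq n\log S+n\ell=O(\sqrt S\log S),
$$
so Algorithm 3 costs $S^{O(\sqrt S)}$. For the lower bound, let $N$ be prime. The form $X_1+\cdots+X_N$ has size $S=N(N+1)$ and at least $(N-1)!\geq S^{c\sqrt S}$ patterns when $N\geq3$. Lemma \ref{maximal} concludes the proof.\hfill$\Box$

\end{document}
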